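\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bG}{\mathbf{\Gamma}}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}

\title{The Wadge degree of infinite Hex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the infinite Hex of Hamkins and Leonessi, a player wins by building a two-way infinite path whose ends tend to opposite corners of the plane.
T\"orm\"a placed this condition between $\Sigma^0_4$ and $\Delta^0_5$, and asked for its exact complexity and for the effect of changing the tiling.
We prove that it is complete for $\check D_4(\Sigma^0_4)$, the dual of the fourth level of the difference hierarchy over $\Sigma^0_4$.
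We also determine its Wadge degree on every locally finite polygonal tiling.
Exactly seven degrees occur.
Without local finiteness, the condition need not be Borel.
\end{abstract}

\section{Introduction}

In the board game Hex, black and white take turns claiming the hexagonal tiles of a rhombus, and each tries to link a pair of opposite sides.
On a full board exactly one of them has succeeded \cite{Ga79}.
Hamkins and Leonessi \cite{HaLe23} moved the game to the hexagonal tiling of the whole plane.
A position of their \emph{infinite Hex} is \emph{winning for black} if it contains a path $(t_i)_{i \in \Z}$ of adjacent black tiles such that, for every $n$,
\[
t_i \subset [n,\infty)^2 \quad\text{and}\quad t_{-i} \subset (-\infty,-n]^2 \qquad \text{for all large enough } i.
\]
Only the black tiles matter here, so we identify a position with its set of black tiles.
The winning positions then form a subset $\W$ of the Cantor space.
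The same definition gives a set $\W_T$ for any tiling $T$ of the plane by polygons.

By its form, $\W$ is analytic, and Hamkins and Leonessi asked whether it is Borel.
T\"orm\"a \cite{To23} showed that it is a Boolean combination of $\Sigma^0_4$ sets, hence $\Delta^0_5$, and that it is $\Sigma^0_4$-hard.
To our knowledge these are the best previous bounds, and they leave open even whether $\W$ is $\Sigma^0_4$.
Problem~1 of \cite{To23} asks for the exact position of $\W$, and Problem~2 asks how the position of $\W_T$ depends on $T$.

Our main theorem solves the first problem.
The class $\check D_4(\Sigma^0_4)$ consists of the sets $(A_1 \cup A_1') \cap (A_2 \cup A_2')$ with $A_1, A_2 \in \Sigma^0_4$ and $A_1', A_2' \in \Pi^0_4$.

\begin{theorem}
\label{thm:hex}
The set $\W$ belongs to the lightface class $\check D_4(\Sigma^0_4)$ and is complete for it under computable reductions.
It is also complete for the boldface class $\check D_4(\bS^0_4)$ under Wadge reductions.
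\end{theorem}

\begin{corollary}
The set $\W$ is neither $\bS^0_4$ nor $\bP^0_4$.
It is not even a union of two differences of $\bS^0_4$ sets.
\end{corollary}

We solve the second problem for all \emph{locally finite} tilings, those in which every bounded set meets finitely many tiles.
The tiles may be arbitrarily small or large.
In Section~\ref{sec:geometry} we assign to the northeast and southwest directions of such a tiling their \emph{types} $\tau_+, \tau_- \in \{0,1,2,3,4\}$, according to the kinds of dead ends that black can build there.
To the five types correspond the classes
\[
\bG_0 = \{\emptyset\}, \quad \bG_1 = \bS^0_2, \quad \bG_2 = \bP^0_3, \quad \bG_3 = \bS^0_4,
\]
\[
\bG_4 = \{A \cup A' : A \in \bS^0_4,\ A' \in \bP^0_4\}.
\]

\begin{theorem}
\label{thm:tilings}
Let $T$ be a locally finite polygonal tiling with types $\tau_+$ and $\tau_-$.
Then $\W_T$ is Wadge complete for the class $\{A_+ \cap A_- : A_+ \in \bG_{\tau_+},\ A_- \in \bG_{\tau_-}\}$.
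\end{theorem}

\begin{theorem}
\label{thm:examples}
The classes that occur in Theorem~\ref{thm:tilings} are exactly
\[
\{\emptyset\}, \quad \bS^0_2, \quad \bP^0_3, \quad \bS^0_4, \quad \check D_2(\bS^0_4), \quad D_3(\bS^0_4), \quad \check D_4(\bS^0_4).
\]
The last one occurs whenever the diameters of the tiles are bounded.
There is a polygonal tiling $T$, not locally finite, for which $\W_T$ is $\bS^1_1$-complete.
\end{theorem}

We build on three ideas of \cite{To23}: applying K\H{o}nig's lemma to the black components of nested quadrants, trapping a path among infinitely many others when that lemma does not apply, and encoding a $\Sigma^0_4$ condition by stacked paths that descend on command.
The sharper upper bound comes from an exchange of two quantifiers, which is valid when K\H{o}nig's lemma applies.
It extends to all locally finite tilings because we replace the width count of \cite[Lemma~3]{To23} by a purely topological argument.
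The sharper lower bound comes from joining the stacked paths by rungs, which encode an independent $\Pi^0_4$ condition.

\section{Definitions and notation}

\subsection{Infinite Hex and discrete geometry}
\label{sec:geometry}

A \emph{tiling} $T$ is a cover of $\R^2$ by compact simple polygons with disjoint interiors.
Tilings are locally finite unless we say otherwise.
For $\W$ we use regular hexagons of side $1$ with two horizontal sides, one hexagon being centered at the origin.
Two tiles are \emph{adjacent}, or \emph{neighbors}, if they share a segment of positive length.
Connectedness of sets of tiles refers to this graph, and $C(X,t)$ is the component of $t$ in $X \subset T$ (empty if $t \notin X$).

If two tiles share a point that is not a corner of any tile, then they are adjacent.
Hence \emph{the tiles meeting a connected subset of $\R^2$ that contains no corners form a connected set}.

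A \emph{path} is a sequence of tiles in which consecutive ones are adjacent, and a \emph{ray} is a one-way infinite path without repetitions.
We often treat paths as sets of tiles.
A ray is \emph{induced} if only its consecutive tiles are adjacent.
Every infinite connected set contains an induced ray, obtained as a limit of shortest paths.

For $n \geq 1$, let $K^+_n = [n,\infty)^2$ and $K^-_n = (-\infty,-n]^2$.
For a sign ${*} \in \{{+},{-}\}$, let $Q^*_n$ be the set of tiles contained in $K^*_n$.
The sets $T \setminus Q^*_1$ and $M = T \setminus (Q^+_1 \cup Q^-_1)$ are connected by the observation above.
The following notions depend on a sign, which we omit when it is fixed.
\begin{itemize}
\item A one-way infinite path \emph{reaches ${*}$} if it has a tail in every $Q_n$. By erasing loops, such a path contains a ray that reaches ${*}$. A set of tiles \emph{reaches ${*}$} if it contains such a ray.
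\item A set of tiles is \emph{$m$-deep} if it contains a ray in $Q_m$, and \emph{deep} if it is $m$-deep for all $m$.
\item A \emph{dead end} is an infinite connected set of tiles that does not reach ${*}$.
\item A ray is \emph{$n$-rooted} if its first tile, the \emph{root}, is its only tile outside $Q_n$.
\end{itemize}
Thus $B \subset T$ belongs to $\W_T$ if and only if some component of $B$ reaches both ${+}$ and ${-}$.

The \emph{type} $\tau_*$ is $0$ if $T$ does not reach ${*}$.
Otherwise
\[
\tau_* =
\begin{cases}
1 & \text{if some $Q_n$ contains no dead end,} \\
2 & \text{if every $Q_n$ contains a dead end, but no dead end is deep,} \\
3 & \text{if there are deep dead ends, but some $Q_n$ contains none,} \\
4 & \text{if every $Q_n$ contains a deep dead end.}
\end{cases}
\]
Exactly one case holds, since a deep dead end contains a dead end in every $Q_n$.

Draw the adjacency graph in the plane, with a vertex in the interior of each tile.
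Each edge is a polygonal arc that stays in the interiors of its two tiles, except for one crossing of a common segment at a point that is not a corner.
A ray then becomes a simple curve that tends to infinity and meets only the tiles of the ray.
Disjoint curves of this kind are cyclically ordered around the point at infinity.
Fix a sign, and cut the cyclic order at a half-line $\lambda$ disjoint from $K_1$.
This defines a relation $\alpha < \beta$ between rays that have tails in $Q_1$ and are \emph{almost disjoint}, that is, have finite intersection.
It depends only on tails, and it linearly orders any family of pairwise almost disjoint such rays.

The next lemma collects the facts about planarity that we need.
It holds equally for the reversed order.

\begin{lemma}
\label{lem:plane}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\alpha < \beta$ be rays in $Q_n$. There is a finite set $F \subset T$ such that every ray $\gamma$ that avoids $\alpha \cup \beta \cup F$ and satisfies $\alpha < \gamma < \beta$ is contained in $Q_n$.
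\item[(b)] Let $\alpha < \beta$ be rays in $Q_n$, and let each of the rays $\gamma_1, \ldots, \gamma_r$ be below both or above both. For every finite $F \subset T$, some path in $Q_n$ from $\alpha$ to $\beta$ avoids $F$ and all $\gamma_i$.
\item[(c)] Let $\alpha$ be a ray in $Q_1$, and let $\gamma_1, \ldots, \gamma_r < \alpha$, where $r \geq 0$. For every finite $F \subset T$, some $1$-rooted ray shares a tail with $\alpha$ and avoids $F$ and all $\gamma_i$.
\item[(d)] Let $\rho$ be $n$-rooted. If $\alpha < \rho$ and $\rho < \beta$, then every connected subset of $Q_n$ containing tails of $\alpha$ and $\beta$ meets $\rho$. The order of two disjoint $n$-rooted rays depends only on the first two tiles of each.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Join disjoint tails of the curves $\alpha$ and $\beta$ by a polygonal arc, so as to obtain a simple curve in $K_n$ with both ends at infinity.
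By the Jordan curve theorem it divides the plane into two open regions.
One of them contains the connected set $\R^2 \setminus K_n$, and with it $\lambda$.
The other one, call it $\Omega$, lies in $K_n$ and contains tails of the rays between $\alpha$ and $\beta$.
Let $F$ consist of the tiles that meet the joining arc.
The union of the tiles of $\gamma$ is connected, meets $\Omega$ and misses $\partial \Omega$, so it lies in $\Omega$.

(b) The closure of $\Omega$ is homeomorphic to a closed half-plane.
Hence, outside any bounded set, it contains an arc from $\alpha$ to $\beta$, which we may choose to avoid corners.
The tiles meeting this arc form a connected set.
If the arc is far enough out, each of them belongs to $\alpha \cup \beta$ or lies in $\Omega$, and so belongs to $Q_n$.
They also avoid the given finite set and the $\gamma_i$, as only finitely many tiles of $\gamma_i$ meet the closure of $\Omega$.

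(c) Apply the argument of (b) to the region between $\lambda$ and $\alpha$ that does not contain the tails of the $\gamma_i$.
It gives a path, avoiding $F$ and the $\gamma_i$, from a tile that meets $\lambda$ to a tail of $\alpha$ that also avoids them.
Their union contains a ray that starts outside $Q_1$ and ends along $\alpha$.
Delete everything before its last tile outside $Q_1$.

(d) Redraw the part of $\rho$ inside its root so that it starts outside $K_n$, in a way that depends only on the first two tiles.
After leaving the root, the curve stays in the interior of $K_n$.
Hence its last point $p(\rho)$ on $\partial K_n$ depends only on these two tiles.
The curve from $p(\rho)$ onward cuts $K_n$ into two parts, one for the tails below $\rho$ and one for those above.
A connected subset of $Q_n \setminus \rho$ lies in a single part.
The part containing the tail of a disjoint $n$-rooted ray $\rho'$ is determined by the side of $p(\rho)$ on which $p(\rho')$ lies in $\partial K_n$.
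\end{proof}

We also use the following special case of the weak linking lemma of Bowler et al.\ \cite[Lemma~4.3]{Bo18}.

\begin{lemma}
\label{lem:link}
Let $\alpha_1, \ldots, \alpha_r$ and $\beta_1, \ldots, \beta_r$ be two families of disjoint rays in a graph, and suppose that any two of the $2r$ rays are joined by infinitely many disjoint paths.
Let $F$ be a finite set avoided by the $\alpha_i$.
Then there are a permutation $\pi$ and disjoint rays $\gamma_1, \ldots, \gamma_r$ avoiding $F$, such that $\gamma_i$ starts at the first vertex of $\alpha_i$ and shares a tail with $\beta_{\pi(i)}$.
\end{lemma}

In the graph $Q_n$ the assumption on joining paths always holds: it is trivial for rays with infinite intersection, and otherwise follows from Lemma~\ref{lem:plane}(b).

\subsection{Descriptive set theory}

We follow \cite{Ke95} for the boldface Borel classes $\bS^0_k$ and $\bP^0_k$, and write $\Sigma^0_k$ and $\Pi^0_k$ for their effective versions.
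Every boldface set is lightface relative to some oracle.
An enumeration of $T$ identifies the subsets of $T$ with the points of $\{0,1\}^\N$.
A \emph{Wadge reduction} of $A$ to $A'$ is a continuous map $f$ with $f^{-1}(A') = A$.
A set is \emph{complete} for a class if it belongs to the class and every subset of $\{0,1\}^\N$ in the class reduces to it.

We need only the first levels of the difference hierarchy \cite[Section~22.E]{Ke95}.
For $\Sigma = \Sigma^0_4$ or $\bS^0_4$, the class $D_2(\Sigma)$ consists of the differences of two $\Sigma$ sets, $D_3(\Sigma)$ of the unions of such a difference with a $\Sigma$ set, and $D_4(\Sigma)$ of the unions of two such differences.
The complements of the $D_k(\Sigma)$ sets form $\check D_k(\Sigma)$.
The hierarchy is strict, and $D_k(\Sigma) \neq \check D_k(\Sigma)$.
For $i \geq j \geq 1$, the class of intersections of a $\bG_i$ set with a $\bG_j$ set is
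\begin{equation}
\label{eq:classes}
\check D_4(\bS^0_4) \text{ if } (i,j) = (4,4), \quad D_3(\bS^0_4) \text{ if } (i,j) = (4,3), \quad \bG_i \text{ otherwise.}
\end{equation}
Note also that $\bG_4 = \check D_2(\bS^0_4)$.

\section{Upper bound}
\label{sec:upper}

This section proves the membership claims of Theorems~\ref{thm:hex} and~\ref{thm:tilings}.
Fix a sign for the moment.
A set $X \subset T$ has a \emph{comb at level $n$} if, for every $m$, infinitely many components of $X \cap Q_n$ are $m$-deep and have a neighbor outside $Q_n$.
We begin with a variant of \cite[Lemma~1]{To23}.

\begin{lemma}
\label{lem:konig}
Every deep dead end has a comb at some level.
\end{lemma}

\begin{proof}
Let $X$ be connected and deep, with no comb.
A component of $X \cap Q_n$ with no neighbor outside $Q_n$ is all of $X$.
Hence for every $n$ there is an $m$ such that only finitely many components of $X \cap Q_n$ are $m$-deep.

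We construct deep sets $X = Y_0 \supset Y_1 \supset \cdots$, where $Y_n$ is a component of $X \cap Q_n$ for $n \geq 1$.
The set $Y_{n-1}$ contains an $m$-deep component of $X \cap Q_n$ for every $m$.
By the pigeonhole principle one component serves for all $m$, and we take it as $Y_n$.
Now pick $t_n \in Y_n$ and join $t_n$ to $t_{n+1}$ inside $Y_n$.
The resulting path reaches ${*}$.
\end{proof}

Suppose that $X$ has a comb at level $n$.
Then we can choose distinct components $X_1, X_2, \ldots$ of $X \cap Q_n$, induced rays
\[
\alpha_k \subset X_k \cap Q_k,
\]
and $n$-rooted rays $\rho_k$, such that $\rho_k$ lies in $X_k$ except for its root and shares a tail with $\alpha_k$.
If $X$ is connected, we choose the roots in $X$.
A tile has finitely many neighbors, so after passing to a subsequence the roots are distinct, and then the $\rho_k$ are disjoint.
After passing to a further subsequence, $(\alpha_k)$ is monotone.
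We call the rays $\alpha_k$ the \emph{teeth} of the comb.

\begin{lemma}
\label{lem:trap}
Suppose that $X$ has a comb at level $n$, and that some deep connected set $Y \subset Q_n$ meets at most one component of $X \cap Q_n$.
Then $X$ reaches ${*}$.
\end{lemma}

\begin{proof}
We may assume that the teeth are increasing and that $Y$ avoids all $X_k$, hence all $\rho_k$.
For each $m$, choose a ray $\delta_m \subset Y \cap Q_m$.

If $\alpha_k < \delta_1$ held for all $k$, then Lemma~\ref{lem:plane}(a), applied to $\alpha_1 < \delta_1$, would put all but finitely many of the disjoint rays $\rho_k$ inside $Q_n$.
Their roots are outside $Q_n$, so there is a $k$ with $\delta_1 < \alpha_k$.
Since $Y$ avoids $\rho_k$, Lemma~\ref{lem:plane}(d) gives $\delta_m < \alpha_k$ for every $m$.

Given $m$, take $j > \max(k,m)$.
Then $\delta_m < \alpha_k < \alpha_j$, and the two outer rays lie in $Q_m$.
By Lemma~\ref{lem:plane}(a), so does a tail of $\alpha_k$.
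Thus $\alpha_k$ reaches ${*}$.
\end{proof}

Let $B \subset T$ be the set of black tiles, and let $\chi(n,{*})$ state that $B$ has a comb at level $n$ for the sign ${*}$.
Define
\begin{align*}
\phi_1 = {} & \exists t \enspace \forall m : C(B,t) \text{ is $m$-deep for both signs}, \\
\psi = {} & \forall m \enspace \exists t : C(B,t) \text{ is $m$-deep for both signs}, \\
\phi_2({*}) = {} & \forall n : \neg \chi(n,{*}), \\
\phi_3({*}) = {} & \exists n \enspace \exists t : \chi(n,{*}) \wedge \bigl( C(B \cap Q^*_n, t) \text{ is deep for } {*} \bigr).
\end{align*}
The formulas $\phi_i$ play the same roles as their namesakes in \cite{To23}.

We count quantifiers relative to an oracle for the neighbor lists of $T$ and the sets $Q^*_n$.
For the hexagonal tiling no oracle is needed.
That two tiles lie in the same component of $B$, or of $B \cap Q^*_n$, is $\Sigma^0_1$.
That such a component is infinite is $\Pi^0_1$, by local finiteness.
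A component is $m$-deep if and only if it contains a tile $a$ for which $C(B \cap Q^*_m, a)$ is infinite (with $m \geq n$ in the second case), and this is $\Sigma^0_2$.
The formula $\chi(n,{*})$ says that for all $m$ and $r$ there are $r$ tiles, each with a neighbor outside $Q^*_n$, that lie in distinct $m$-deep components of $B \cap Q^*_n$.
Consequently
\[
\chi(n,{*}),\ \psi \in \Pi^0_3, \qquad \phi_1,\ \phi_3({*}) \in \Sigma^0_4, \qquad \phi_2({*}) \in \Pi^0_4.
\]

\begin{lemma}
\label{lem:formulas}
\leavevmode
\begin{enumerate}
\item[(a)] Black wins if and only if $\phi_1$ holds and $B$ reaches both ${+}$ and ${-}$.
\item[(b)] If $\phi_1$ holds, then $B$ reaches ${*}$ if and only if $\phi_2({*}) \vee \phi_3({*})$ holds.
\item[(c)] If $\phi_2({+})$ holds, then $\phi_1$ is equivalent to $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The conditions are clearly necessary.
Conversely, let the component $X$ of $B$ witness $\phi_1$, and let $\gamma$ be a black ray that reaches ${*}$.
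If $X$ does not reach ${*}$, then it avoids $\gamma$, and by Lemma~\ref{lem:konig} it has a comb at some level $n$.
Taking for $Y$ a tail of $\gamma$ in $Q^*_n$ contradicts Lemma~\ref{lem:trap}.
So $X$ reaches both signs.

(b) If $\phi_2({*})$ holds, then the component $X$ has no comb, and it reaches ${*}$ by Lemma~\ref{lem:konig}.
If $\phi_3({*})$ holds, then $B$ reaches ${*}$ by Lemma~\ref{lem:trap}.
Conversely, if $B$ reaches ${*}$, then every $B \cap Q^*_n$ has a deep component, so $\neg \phi_2({*})$ implies $\phi_3({*})$.

(c) Only the implication from $\psi$ to $\phi_1$ needs proof.
Since $\chi(1,{+})$ fails, there is an $m$ such that only finitely many components of $B \cap Q^+_1$ are $m$-deep and have a neighbor outside $Q^+_1$.
A component of $B$ that is $m$-deep for both signs is not contained in $Q^+_1$, so it contains one of them.
Hence there are only finitely many such components of $B$.
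If $\psi$ holds, one of them is deep for both signs.
\end{proof}

By Lemma~\ref{lem:formulas}, black wins if and only if
\begin{equation}
\label{eq:main}
\Bigl[ \bigl(\psi \wedge \phi_2({+})\bigr) \vee \bigl(\phi_1 \wedge \phi_3({+})\bigr) \Bigr] \wedge \Bigl[ \phi_2({-}) \vee \phi_3({-}) \Bigr].
\end{equation}
Indeed, the first bracket says exactly that $\phi_1$ holds and $B$ reaches ${+}$.
Each bracket is a disjunction of a $\Pi^0_4$ and a $\Sigma^0_4$ formula.
This proves the upper bound of Theorem~\ref{thm:hex}.

\begin{lemma}
\label{lem:upper-types}
The set $\W_T$ is the intersection of a $\bG_{\tau_+}$ set and a $\bG_{\tau_-}$ set.
\end{lemma}

\begin{proof}
If a type is $0$, then $\W_T = \emptyset$.
By symmetry, assume $\tau_+ \geq \tau_- \geq 1$.

If $\tau_* \leq 2$, then $\phi_1$ already implies that $B$ reaches ${*}$.
If $\tau_* = 3$, fix $n$ such that $Q^*_n$ contains no deep dead end.
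Then $B$ reaches ${*}$ if and only if $B \cap Q^*_n$ has a deep component, which is a $\bS^0_4$ condition.
With Lemma~\ref{lem:formulas}(a), these two remarks settle the case $\tau_+ = 3$.
For $\tau_+ = 4$ we use \eqref{eq:main}, replacing the second bracket by the $\bS^0_4$ condition if $\tau_- = 3$ and deleting it if $\tau_- \leq 2$.

Let $\tau_+ = 2$, so that neither sign has deep dead ends.
We show that $\psi$, which is $\bP^0_3$ and necessary for a win, is also sufficient.
For each $m$, let $X_m$ be a component of $B$ that is $m$-deep for both signs.
If one component occurs infinitely often, it is deep for both signs and black wins.
Otherwise we may assume that the $X_m$ are distinct.
If infinitely many of them failed to reach ${*}$, then their union with $T \setminus Q^*_1$ would be a deep dead end.
Indeed, this union is connected and deep, and each of its rays in $Q^*_1$ lies in a single $X_m$.
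So all but finitely many $X_m$ reach both signs.

Finally, let $\tau_+ = 1$, and fix $n$ such that for each sign, $Q^*_n$ contains no dead end.
Black wins if and only if some component of $B$ is $n$-deep for both signs, and this is $\bS^0_2$.
\end{proof}

\section{Lower bound}
\label{sec:lower}

We treat the two signs separately.
A \emph{realization} of $A \subset \{0,1\}^\N$ at ${*}$ is a continuous map $x \mapsto B(x) \subset Q^*_1$ such that
\begin{itemize}
\item every component of $B(x)$ has a neighbor outside $Q^*_1$, and
\item $B(x)$ reaches ${*}$ if and only if $x \in A$.
\end{itemize}
If $B_+$ realizes $A_+$ at ${+}$ and $B_-$ realizes $A_-$ at ${-}$, then $B_+(x) \cup M \cup B_-(x)$ is connected, and it is winning exactly when $x \in A_+ \cap A_-$.
For Theorem~\ref{thm:tilings} it therefore suffices to realize every $\bG_{\tau_*}$ set at ${*}$.
For Theorem~\ref{thm:hex} we need a computable realization of every union of a $\Sigma^0_4$ set and a $\Pi^0_4$ set.

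We use two normal forms, the second of which is a version of the classical $\Sigma^0_3$-completeness of cofiniteness.
For $k \in \N = \{0,1,\ldots\}$, let $\nu(k)$ be one plus the exponent of $2$ in $k+1$.
Then $\nu(k) \leq k+1$, and $\nu$ takes every positive value infinitely often.

\begin{lemma}
\label{lem:normal}
Let $A \in \Sigma^0_4$ and $A' \in \Pi^0_4$.
\begin{enumerate}
\item[(a)] From $x$ one can compute numbers $e(i,s) \in \{0, \ldots, s\}$ for $i,s \in \N$, nondecreasing in $i$, such that $x \in A$ if and only if $\lim_s e(i,s) = \infty$ for some $i$. If $A \in \Pi^0_3$, we can arrange that $x \in A$ if and only if $\lim_s e(0,s) = \infty$.
\item[(b)] From $x$ one can enumerate a set $U \subset \N$ such that $x \in A'$ if and only if $\nu^{-1}(n) \setminus U$ is finite for every $n$.
\end{enumerate}
The same holds relative to any oracle.
\end{lemma}

\begin{proof}
(a) Write $A$ as an increasing union of uniformly $\Pi^0_3$ sets $A_i$, with all $A_i = A$ if $A \in \Pi^0_3$.
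By the usual normal form for $\Sigma^0_2$ conditions, there is a computable predicate $R$ such that $x \in A_i$ if and only if, for every $b$, $R(i,b,s,x)$ holds for only finitely many $s$.
Put
\[
e(i,s) = \min \bigl( \{s\} \cup \{ j + b : j \geq i,\ b \in \N,\ R(j,b,s,x) \} \bigr).
\]
If $x \in A_i$, then every pair $(j,b)$ with $j \geq i$ contributes for only finitely many $s$, so $e(i,s) \to \infty$.
If $x \notin A_i$, then for some $b$ we have $e(i,s) \leq i+b$ infinitely often.

(b) Write $x \notin A'$ as $\exists n \geq 1 \, \forall u \, \exists v \, \forall w \, R'(n,u,v,w,x)$ with $R'$ computable.
An \emph{$n$-certificate} of length $l$ lists, for each $u < l$, the least $v$ such that $R'$ holds for all $w$, together with the least counterexample $w$ for each smaller $v$.
Being an $n$-certificate is a $\Pi^0_1$ property, and there is at most one of each length.
Thus $x \notin A'$ if and only if for some $n$ there are infinitely many $n$-certificates.
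Enumerate the $c$th element of $\nu^{-1}(n)$ into $U$ when the $c$th finite list turns out not to be an $n$-certificate.
\end{proof}

\subsection{The hexagonal tiling}

Let $A \in \Sigma^0_4$ and $A' \in \Pi^0_4$, with $e$ and $U$ as in Lemma~\ref{lem:normal}.
We realize $A \cup A'$ at ${+}$; a half-turn then gives a realization at ${-}$.

Choose a tile of $Q^+_1$ with a neighbor outside $Q^+_1$.
Give the coordinates $(p,q)$ to its translate by $\bigl(\frac32 p, \sqrt3 (q + \frac12 (p \bmod 2))\bigr)$.
The tile $(p,q)$ is adjacent to $(p \pm 1, q)$ and $(p, q \pm 1)$, and adjacent tiles differ by at most $1$ in each coordinate.
The tiles with $p,q \geq 0$ belong to $Q^+_1$, and a path reaches ${+}$ if and only if both of its coordinates tend to infinity.

For $i,p \in \N$, put
\[
f_i(p) = \min_{s \in \N} \bigl( e(i,s) + |p-s| \bigr).
\]
Only the values $s \leq 2p$ matter, so $f_i(p)$ is computable from $x$.
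It is nondecreasing in $i$ and satisfies $|f_i(p+1) - f_i(p)| \leq 1$.
Moreover, $\lim_p f_i(p) = \infty$ if and only if $\lim_s e(i,s) = \infty$.
Define the connected sets
\[
P_i = \bigl\{ (p,q) : p \geq 0,\ q - 4i - f_i(p) \in \{0,1\} \bigr\}.
\]
No tile on or below $P_k$ is adjacent to a tile on or above $P_{k+1}$, since in equal or neighboring columns their second coordinates differ by at least $2$.

The \emph{rung} $L(k,p)$ consists of the tiles of column $p$ that lie strictly between $P_k$ and $P_{k+1}$.
Let $B(x)$ be the union of all $P_i$ and of those rungs $L(k,p)$ for which
\begin{itemize}
\item $p = \nu(k)$, or
\item $p \geq k$ and $k$ is enumerated into $U$ within $p$ steps.
\end{itemize}
Figure~\ref{fig:rungs} shows the result.
The set $B(x)$ is computable from $x$, connected, and contains the tile $(0,0)$.

\begin{figure}[htp]
\begin{center}
\begin{tikzpicture}[scale=0.75]
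\fill [black!35] (7,2.2) -- (9,3) -- (9,4) -- (7,3.2) -- cycle;
\foreach \i in {0,...,3}{
  \draw [very thick] (0,\i) -- (3,\i+1.2) -- (5,\i+0.4) -- (9,\i+2) node [right] {$P_{\i}$};
}
\draw [very thick] (0.5,0.2) -- (0.5,1.2);
\draw [very thick] (1,1.4) -- (1,2.4);
\draw [very thick] (0.5,2.2) -- (0.5,3.2);
\end{tikzpicture}
\end{center}
\caption{A sketch of $B(x)$ with $1 \in U$ and $0,2 \notin U$. The shaded area is filled with rungs.}
\label{fig:rungs}
\end{figure}

If $x \in A$, then some $P_i$ reaches ${+}$.
Suppose that $x \in A'$.
For each $k$ choose a black rung $L(k,p_k)$, with $p_k = \nu(k)$ if $k \notin U$ and $p_k \geq k$ if $k \in U$.
Then $p_k \to \infty$.
Climb these rungs in order, following $P_{k+1}$ from column $p_k$ to column $p_{k+1}$.
This path reaches ${+}$.

Suppose now that $x \notin A \cup A'$, and that a ray $\gamma \subset B(x)$ reaches ${+}$.
There is an $n$ such that $\nu(k) = n$ for infinitely many $k \notin U$.
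Replacing $\gamma$ by a tail, we may assume that it stays to the right of column $n$.
Choose one of these $k$ so large that $\gamma$ starts below $P_k$.
The only black rung between $P_k$ and $P_{k+1}$ is in column $n$, so $\gamma$ stays on or below $P_k$.
But $\gamma$ visits every sufficiently distant column, and $f_k$ takes some value infinitely often because $x \notin A$.
So the second coordinate of $\gamma$ does not tend to infinity, a contradiction.

We have realized $A \cup A'$ computably.
Relative to an oracle, the same construction realizes any $\bG_4$ set continuously.
Together with \eqref{eq:main}, this proves Theorem~\ref{thm:hex}.

\subsection{Other tilings}

Fix a tiling and a sign.
We no longer have coordinates, and instead steer the black paths along rays supplied by the dead ends.
In type $4$ we need the spine of a comb as well as its teeth.
We find it as in the star--comb lemma \cite[Section~8.2]{Di17}.

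\begin{lemma}
\label{lem:spine}
Let $X \subset Q_1$ be a deep dead end, and let $\alpha_1 < \alpha_2 < \cdots$ be the teeth of a comb of $X$.
Then $X$ contains an induced ray $\sigma$ with $\alpha_k < \sigma$ for all $k \geq 2$.
\end{lemma}

\begin{proof}
Let $n$ be the level of the comb, and let $X_k$ and $\rho_k \subset X$ be as in Section~\ref{sec:upper}.
Take shortest paths in $X$ from a fixed tile to the roots of the $\rho_j$.
A subsequence of them converges to an induced ray $\sigma$.
Far enough from their start, these paths avoid any given finite set $F$.
Hence there is a connected set $Y \subset X \setminus F$ that contains a tail of $\sigma$ and infinitely many $\rho_j$.

Fix $k \geq 2$.
By Lemma~\ref{lem:plane}(c), some $1$-rooted ray $\alpha'$ shares a tail with $\alpha_k$.
Choose $F$ so that it contains the set given by Lemma~\ref{lem:plane}(a) for $\alpha_{k-1} < \alpha_{k+1}$ in $Q_n$, and so that $\alpha' \setminus F$ is a tail of $\alpha_k$.
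Suppose that $Y$ meets $\alpha'$.
Follow a simple path in $Y$ from the root of some $\rho_j$ until it first meets $\alpha'$, continue along $\alpha'$, and delete everything before the last tile outside $Q_n$.
This gives an $n$-rooted ray that lies in $X_k$ except for its root.
It avoids $\alpha_{k-1} \cup \alpha_{k+1} \cup F$ and is between these two teeth, contrary to the choice of $F$.

Thus $Y$ avoids $\alpha'$, and $\sigma$ is almost disjoint from $\alpha_k$.
Since $Y$ contains some $\rho_j > \alpha'$, Lemma~\ref{lem:plane}(d) rules out $\sigma < \alpha'$.
\end{proof}

\paragraph{Tracks and operations.}
We build $B(x)$ in stages $s = 0,1,\ldots$.
At each moment we have finitely many disjoint $1$-rooted rays called \emph{tracks}, finitely many finite paths called \emph{rungs}, and a finite set of \emph{frozen} tiles.
Every track shares a tail with a specified ray in $Q_1$, its \emph{guide}.
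Between operations we freeze enough tiles that all rungs are frozen, and that the frozen tiles of each track form an initial segment with at least two tiles, followed by a tail of its guide.
No operation alters a frozen initial segment, and all newly laid parts of tracks and rungs avoid the frozen tiles.
The operations are as follows.

\begin{description}
\item[Add a track.] Its guide must be above all present guides. This is possible by Lemma~\ref{lem:plane}(c).

\item[Move a track in $Q_m$.] Suppose that its guide $\alpha$ and a ray $\beta$ lie in $Q_m$, that $\beta$ is almost disjoint from all present guides, and that no guide is between $\alpha$ and $\beta$. By Lemma~\ref{lem:plane}(b), we can reroute the unfrozen part of the track inside $Q_m$, avoiding the other tracks, so that its guide becomes $\beta$.

\item[Transfer all tracks in $Q_m$.] If all guides lie in $Q_m$, then Lemma~\ref{lem:link} reroutes the unfrozen parts inside $Q_m$ onto any equally large family of disjoint guides in $Q_m$. The order of the tracks is preserved, by Lemma~\ref{lem:plane}(d).

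\item[Add a rung in $Q_m$.] If two tracks have their guides in $Q_m$, then Lemma~\ref{lem:plane}(b) joins their unfrozen parts by a path in $Q_m$. It avoids all other tracks except those between the two.

\item[Pin a track.] Suppose that its guide $\alpha$ is induced and does not reach ${*}$. Fix once and for all a number $g(\alpha)$ such that infinitely many tiles of $\alpha$ are outside $Q_{g(\alpha)}$. Choose such a tile $v$ on the unfrozen part of the track, so far out that no later tile of the track is adjacent to a frozen tile. Let $Z$ consist of the frozen tiles and the tiles of the track before $v$. Freeze $Z$ and all its neighbors. We call $v$ a \emph{pin}.
\end{description}

Since $\alpha$ is induced, the last operation has the following permanent effect:
\begin{equation}
\label{eq:pin}
\parbox{0.82\textwidth}{no tile after $v$ on the pinned track, and no tile of a track or rung added later, is ever adjacent to $Z$.}
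\end{equation}

Each stage consists of finitely many operations, chosen from finitely much information about $x$, and ends by freezing the $s$th tile of $T$.
The tracks then converge to disjoint $1$-rooted rays.
The set $B(x)$ consists of the rungs and of certain designated tracks without their roots.
The color of a tile is settled once it is frozen, so $B(x)$ depends continuously on $x$.
The roots provide the required neighbors outside $Q_1$.

By \eqref{eq:pin}, a ray contained in a limit track passes through all but finitely many of its pins.
Hence \emph{a track that is pinned infinitely often with the same guide does not reach ${*}$, even as a set of tiles}.

\begin{lemma}
\label{lem:low-types}
If $\tau_* \leq 2$, then every $\bG_{\tau_*}$ set $A$ has a realization at ${*}$.
\end{lemma}

\begin{proof}
Type $0$ is trivial.
In types $1$ and $2$ there is one track at a time, and it is black.

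In type $1$, choose clopen conditions $R(s,x)$ such that $x \in A$ if and only if finitely many of them hold.
Start with a track whose guide reaches ${*}$.
At each stage $s$ for which $R(s,x)$ holds, discard the unfrozen part of the track, leave the rest as a finite black path (without the root), freeze its neighbors, and add a new track with the same guide.
If $x \in A$, the last track reaches ${*}$.
Otherwise all components of $B(x)$ are finite.

In type $2$, each $Q_n$ contains an induced ray $\sigma_n$ that does not reach ${*}$.
Take $e$ from Lemma~\ref{lem:normal}(a), and start with a track guided by $\sigma_1$.
At stage $s$, transfer it from its guide $\sigma_n$ to $\sigma_{n'}$, where $n' = 1 + e(0,s)$, in $Q_{\min(n,n')}$, and then pin it.
If $x \in A$, these indices tend to infinity and the track reaches ${*}$.
Otherwise it is pinned infinitely often with the same guide.
\end{proof}

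\begin{lemma}
\label{lem:high-types}
If $\tau_* \geq 3$, then every $\bG_{\tau_*}$ set has a realization at ${*}$.
\end{lemma}

\begin{proof}
Let $A \in \bS^0_4$ and $A' \in \bP^0_4$, with $e$ and $U$ as in Lemma~\ref{lem:normal}.
We realize $A$ in type $3$ and $A \cup A'$ in type $4$.

In type $3$, Lemma~\ref{lem:konig} gives teeth $\alpha_j \subset Q_j$ inside a dead end.
Reversing the order if necessary, we have $\alpha_1 < \alpha_2 < \cdots$.
In type $4$, choose a deep dead end with a comb in each $Q_n$.
Infinitely many of these combs have their teeth ordered in the same direction.
As the $Q_n$ are nested, we may assume that all of them are increasing.
By Lemma~\ref{lem:spine}, after dropping the first tooth of each comb, we have rays
\[
\alpha^n_1 < \alpha^n_2 < \cdots < \sigma^n \quad \text{in } Q_n, \qquad \text{with } \alpha^n_j \subset Q_j.
\]
In this case put $\alpha_j = \alpha^1_j$.
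All these rays are induced, and none reaches ${*}$.

\emph{Construction.}
At the start of stage $s$ the tracks are
\[
P_0 < V_0 < P_1 < \cdots < V_{s-1} < P_s,
\]
and their guides are teeth $\alpha_j$ with $j > s$.
Initially $P_0$ has guide $\alpha_1$.
The tracks $P_i$ are black, and the $V_i$ serve only to separate them.
Stage $s$ has four steps, of which the second and third are performed only in type $4$.
\begin{enumerate}
\item Add $V_s$ and then $P_{s+1}$, guided by higher teeth $\alpha_j$.
\item Add a rung $L_s$ in $Q_{s+1}$ between $P_s$ and $P_{s+1}$. Let $n = \nu(s)$, and transfer all tracks in $Q_{s+1}$ to teeth $\alpha^n_j$ with $j > s$. Move the top track $P_{s+1}$ in $Q_n$ to $\sigma^n$, pin it at a tile $v_s$, and move it back in $Q_n$. Transfer all tracks in $Q_{s+1}$ back to their former guides.
\item For each $k \leq s$ that is enumerated into $U$ within $s$ steps, add a second rung in $Q_{s+1}$ between $P_k$ and $P_{k+1}$, unless this has been done before.
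\item Move each $P_i$ to $\alpha_{2i+1+e(i,s)}$ and each $V_i$ to $\alpha_{2i+2+e(i,s)}$. Pin every $P_i$. Then move all tracks up to teeth $\alpha_j$ with $j > s+1$.
\end{enumerate}
In step 4 the new guides are in the correct order, as $e(i,s)$ is nondecreasing in $i$.
We first make the downward moves, from the lowest track to the highest, and then the upward moves, from the highest to the lowest.
Then no other guide is ever in the way.
A move from $\alpha_j$ to $\alpha_{j'}$ is made in $Q_{\min(j,j')}$.
Thus, apart from its creation and its single detour to a spine, $P_i$ is rerouted at stage $s$ only inside
\begin{equation}
\label{eq:height}
Q_{\min(s+1,\ 2i+1+e(i,s))}.
\end{equation}
From now on, $P_i$ and $V_i$ denote the limit tracks without their roots.

\emph{The winning cases.}
If $x \in A$, then $e(i,s) \to \infty$ for some $i$, and $P_i$ reaches ${*}$ by \eqref{eq:height}.

Suppose that the type is $4$ and $x \in A'$.
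For $k \geq 1$, let $P'_k$ be the part of $P_k$ after the segment that is frozen at the end of step 2 of stage $k-1$.
By \eqref{eq:height}, $P'_k \subset Q_k$.
Every rung added after that moment meets $P_k$ only in $P'_k$.
Since $\nu(k) \leq k+1$, the rung $L_k$ and the following segment of $P_{k+1}$ join $P'_k$ to $P'_{k+1}$ inside $Q_{\nu(k)}$.
If $k \in U$, the second rung joins them inside $Q_{k+1}$.
As $x \in A'$, for every $m$ only finitely many $k \notin U$ have $\nu(k) < m$.
So the path that runs through $P'_1, P'_2, \ldots$, using the second rung whenever there is one, reaches ${*}$.

\emph{The losing case.}
We first observe that
\begin{equation}
\label{eq:separate}
\text{if $i \leq k < l$, then every path in $Q_1$ from $P_i$ to $P_l$ meets $V_k$.}
\end{equation}
This holds at each stage by Lemma~\ref{lem:plane}(d), and it passes to the limit because all tiles of a finite path are eventually frozen.
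In particular, distinct $P_i$ are not adjacent.

Let $x \notin A$.
For each $i$, some value of $e(i,s)$ occurs infinitely often.
So $P_i$ is pinned infinitely often with the same guide, and it does not reach ${*}$.
In type $3$ the $P_i$ are the components of $B(x)$, and we are done.

In type $4$, suppose also that $x \notin A'$.
Fix $n$ such that $\nu(k) = n$ for infinitely many $k \notin U$.
For such a $k$, let $E_k$ be the union of $P_0, \ldots, P_k$ and the rungs between them.
Let $Z_k$ be the union of $L_k$ and the part of $P_{k+1}$ before $v_k$.
We claim that $v_k$ is the only tile of $B(x) \setminus (E_k \cup Z_k)$ adjacent to $E_k \cup Z_k$.

Since $k \notin U$, any other tile $t$ of $B(x) \setminus (E_k \cup Z_k)$ lies on $P_{k+1}$ after $v_k$, on some $P_l$ with $l > k+1$, or on a rung between $P_l$ and $P_{l+1}$ with $l > k$.
By \eqref{eq:pin}, $t$ is not adjacent to $Z_k$.
The only rung that meets $V_k$ is $L_k$: the others avoid it when they are added, or are frozen before it is added.
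So an adjacency between $t$ and $E_k$ would give a path that violates \eqref{eq:separate}.
This proves the claim.

Suppose that a ray $\gamma \subset B(x)$ reaches ${*}$.
We may assume $\gamma \subset Q_{g(\sigma^n)}$, so that $\gamma$ avoids all these pins $v_k$.
Choose $k$ as above and so large that $\gamma$ starts in $E_k$.
By the claim, $\gamma$ stays in $E_k \cup Z_k$.
Only finitely many tiles of this set are outside $P_0 \cup \cdots \cup P_k$.
Hence a tail of $\gamma$ lies in a single $P_i$, a contradiction.
\end{proof}

Lemmas~\ref{lem:upper-types}, \ref{lem:low-types} and~\ref{lem:high-types} together prove Theorem~\ref{thm:tilings}.

\section{Examples}

Here we prove the three assertions of Theorem~\ref{thm:examples}.

\paragraph{Bounded tiles.}
Suppose that all tiles have diameter at most $d$.
The tiles along a half-line of slope $1$ that avoids corners reach ${+}$, so $\tau_+ \neq 0$.
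Given $n$, choose $a > n + d$ so that the set
\[
\bigl( \{a\} \times [a,\infty) \bigr) \cup \bigcup_{k \in \N} \bigl( [a,\infty) \times \{a + 3dk\} \bigr)
\]
contains no corners.
The tiles that meet it form a deep connected subset of $Q^+_n$.
A ray in this subset that avoids the tiles along the vertical half-line stays along a single horizontal one.
So the subset is a dead end, and $\tau_+ = 4$.
Symmetrically, $\tau_- = 4$.

\paragraph{All types occur.}
We tile $[0,\infty)^2$ by rectangles in five ways.
Using any of them there, a half-turn of any of them in $(-\infty,0]^2$, and unit squares elsewhere, we obtain every pair of types.
By \eqref{eq:classes}, this gives the seven classes.

Let $S(i,j) = [i,i+1] \times [j,j+1]$ for $i,j \in \N$.
The \emph{staircase} is the ray formed by the squares $S(j,j)$ and $S(j+1,j)$.
The squares above it make up the rows $H_j = [0,j] \times [j,j+1]$, $j \geq 1$, and those below it make up the columns $J_i = [i,i+1] \times [0,i-1]$, $i \geq 2$.

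\begin{description}
\item[Type 4.] Use the unit squares.

\item[Type 3.] Use the rows $H_j$ and the remaining unit squares. The rows, together with the remaining squares $S(i,j)$ with $j \geq 2$ even, form a deep dead end. A deep dead end inside $Q^+_1$ would also be one in the tiling by unit squares. There it would be disjoint from the staircase translated by $(0,2)$, which contradicts Lemmas~\ref{lem:konig} and~\ref{lem:trap}.

\item[Type 1.] Use the rows, the columns and the staircase. Then $Q^+_1$ is a tail of the staircase, and contains no dead end.

\item[Type 2.] In the tiling of type $1$, cut each row $H_{2k+2}$ in two at abscissa $\nu(k)$. For $j = 2k+2$, the right part of $H_j$ is adjacent to $S(j-1,j-1)$ and $S(j,j)$, so it can replace $S(j,j-1)$ in the staircase. Doing this for all $k$ with $\nu(k) = n$ gives an induced ray, a tail of which is a dead end in $Q^+_n$. Every ray in $Q^+_1$ contains all but finitely many $S(j,j)$. So no set has a comb, and by Lemma~\ref{lem:konig} no dead end is deep.

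\item[Type 0.] In the tiling of type $1$, merge $S(j,j)$ into $H_j$ and $S(i,i-1)$ into $J_i$. Then $Q^+_1$ is empty.
\end{description}

\paragraph{A tiling that is not locally finite.}
Given an interval $[a,b]$ with midpoint $c$, put $c_k = c + 2^{-k}(b-c)$.
To \emph{subdivide} the interval is to replace it by $[a,c]$ and the intervals $[c_{k+1},c_k]$ for $k \in \N$, which together cover it.
Its \emph{$k$th child} is $[c_{2k+2},c_{2k+1}]$.
Let $\mathcal{I}_0 = \{[0,1]\}$, and obtain $\mathcal{I}_{l+1}$ by subdividing all intervals of $\mathcal{I}_l$.
Tile the half-strip $[0,\infty) \times [0,1]$ by the rectangles $[l,l+1] \times I$ with $I \in \mathcal{I}_l$, and the rest of the plane by unit squares.
Let $T$ be the image of this tiling under the shear $(p,q) \mapsto (p,p+q)$.

For finite words $w$ over $\N$, define intervals $I_w$ by letting $I_\emptyset = [0,1]$ and letting $I_{wk}$ be the $k$th child of $I_w$.
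Let $t_w \in T$ be the image of $[|w|,|w|+1] \times I_w$.
Distinct words of equal length have disjoint intervals.
So two tiles $t_w$ are adjacent exactly when one word extends the other by one letter.

Given a tree on $\N$, color black the tiles $t_w$ for $w$ in the tree, and the images of the squares $[-l-1,-l] \times [0,1]$ for $l \in \N$.
This map is continuous.
Black wins if and only if there is a walk in the tree whose depth tends to infinity, that is, if and only if the tree has an infinite branch.
The set of such trees is $\bS^1_1$-complete \cite[Theorem~27.1]{Ke95}, and $\W_T$ is analytic by its definition.
Hence $\W_T$ is $\bS^1_1$-complete, and Theorem~\ref{thm:examples} is proved.

\section{Conclusion}

The winning condition of infinite Hex is complete for $\check D_4(\Sigma^0_4)$.
Each end of the winning path contributes one disjunction: black may follow a single branch forever, which is a $\Sigma^0_4$ condition, or climb through infinitely many branches, which is a $\Pi^0_4$ condition.
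On locally finite tilings, small tiles never raise the complexity, while large tiles can lower it to one of six other degrees.

For tilings that are not locally finite, we have shown that the trivial upper bound can be attained, but we have no classification.

\begin{problem}
Which Wadge degrees does $\W_T$ take when $T$ is not locally finite?
Can it be Borel of arbitrarily high rank?
\end{problem}

Like \cite{HaLe23,To23}, we have measured the complexity of a set of positions.
One can also consider the set of sequences of moves that produce a winning position.
The map from a play to its final position is not continuous, since no finite part of a play shows that a tile will stay vacant.
Theorem~\ref{thm:hex} therefore does not directly determine the degree of this set.

\begin{problem}
What is the Wadge degree of the set of plays of infinite Hex that are won by black?
\end{problem}

\end{document}
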